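# A short proof of the Tilouine–Urban theorem on Hida families for GSp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilouine and Urban showed that nearly ordinary Siegel–Hilbert cusp eigensystems of regular weight lie in several-variable $p$-adic families, and attached Galois representations to these families. We give a short proof. It uses no computation of ordinary boundary cohomology, no perfect complexes or eigenvarieties, and no Sen theory. The required vanishing theorem is proved directly, without Franke's theorem or Eisenstein series.

## 1. Introduction

Let $T_\ell,R_\ell,S_\ell$ be the Hecke operators of $\operatorname{diag}(\ell,\ell,1,1)$, $\operatorname{diag}(\ell^2,\ell,1,\ell)$ and $\ell\cdot1_4$. Put
$$\mathsf Q_\ell(X)=X^4-T_\ell X^3+\ell\big(R_\ell+(\ell^2+1)S_\ell\big)X^2-\ell^3T_\ell S_\ell X+\ell^6S_\ell^2 .$$

Let $\Gamma\subset \mathrm{Sp}_4(\mathbf Z)$ be torsion-free of level $N$, cut out by an open subgroup of $\mathrm{GSp}_4(\hat{\mathbf Z})$ with surjective similitude. Let $L(a,b)$ be the $\mathbf Z$-representation of highest weight $(a,b)$ induced from the Borel subgroup. Let $f$ be a holomorphic cusp eigenform on $\Gamma$ of weight $(a+3,b+3)$, with $a>b>0$.

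Fix an odd prime $p\nmid N$ and a $p$-adic integer ring $\mathcal O$ containing the eigenvalues of $f$. By [Bo], $f$ gives a non-torsion interior eigenclass $c_f\in H^3(\Gamma,L(a,b)_{\mathcal O})$. Put $\Lambda'=\mathcal O[[X_1,X_2]]$ and
$$\mathcal P_{a',b'}=\big(1+X_1-(1+p)^{a'},\ 1+X_2-(1+p)^{b'}\big).$$
Let $\mathbf h^o$ be the ordinary cuspidal Hecke algebra of level $\Gamma_1(p^\infty)$, on the branch of weights congruent to $(a,b)$ modulo $p-1$ (see §2 and §7).

**Theorem A** ([TU, Theorem 0.1]). *Suppose that $H^2(\Gamma,L(a,b))$ and $H^3(\Gamma,L(a,b))$ have no $p$-torsion, and that $T_p$ and $p^{-b}R_p$ act on $f$ by $p$-adic units.*

1. *The algebra $\mathbf h^o$ is finite and torsion-free over $\Lambda'$.*
2. *The $p$-stabilization map $H^3_{\rm ord}(\Gamma,L(a,b)_{\mathcal O})\to H^3_{\rm ord}(\Gamma_0(p),L(a,b)_{\mathcal O})$ is an isomorphism.*
3. *There are a normal domain $\mathbf J\supset\Lambda'$, finite over $\Lambda'$ and flat away from the closed point, and a $\Lambda'$-algebra map $\lambda:\mathbf h^o\to\mathbf J$ with the following property. If $a'\ge b'\ge0$ and $(a',b')\equiv(a,b)\bmod p-1$, the reduction of $\lambda$ at any prime above $\mathcal P_{a',b'}$ is the eigensystem of a non-torsion class in $H^3(\Gamma_0(p),L(a',b')_{\mathcal O'})$, with $\mathcal O'/\mathcal O$ finite. At some prime above $\mathcal P_{a,b}$, this class is the $p$-stabilization of $c_f$.*
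4. *Assume multiplicity one for $\mathrm{GSp}_4$. There are a finite extension $\mathcal F$ of $\operatorname{Frac}\mathbf J$ and a continuous $\rho_\lambda:\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)\to\mathrm{GSp}_4(\mathcal F)$, unramified outside $Np$, such that $\rho_\lambda(\mathrm{Frob}_\ell)$ has characteristic polynomial $\lambda(\mathsf Q_\ell)$.*

We also prove the general form announced in the abstract of [TU]: any totally real field, any parabolic, and near ordinarity of $\rho_\lambda$ (Theorems B and C).

*One difference of wording.* In [TU], $\mathbf J$ is called "finite flat". The proof there (Corollary 6.7, by going-down) produces an irreducible component of the Hecke algebra and does not address flatness. We normalize that component and prove flatness over every non-maximal prime of $\Lambda'$, in particular at all arithmetic primes. Flatness at the closed point is proved neither there nor here. Such flatness is not formal in general (compare [ST]), and no other assertion depends on it.

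### Previous proofs

The proof in [TU] follows Hida [H1]. It obtains vanishing below the middle degree from Franke's theorem [Fr]. It proves control theorems for the full cohomology and, by a long computation, for the boundary cohomology. From these it deduces cofreeness of interior cohomology, and hence torsion-freeness. The Galois statements use pseudo-representations and Sen theory.

Mauger [Ma] extended the theory to other groups. Mokrane and Tilouine [MT] remove the boundary by localization, under hypotheses on $p$ and on the residual representation. The most economical later treatments I know encode control in a perfect complex (Khare–Thorne [KT], Rockwood [Ro]) or construct an eigenvariety (Urban [Ur], Hansen–Newton [Ha]). They do not replace the vanishing theorem. Its known proofs use Eisenstein series (Li–Schwermer [LS]), $\mathcal L$-modules (Saper [Sa]), or Hodge theory on toroidal compactifications (Lan [Lan]). The coherent theory of [H2] concerns a different Hecke algebra.

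### What is new

The contribution is the proof, which makes three simplifications.

- **Vanishing (§3).** Every class below the middle degree has a square-integrable representative, by one exact sequence and a count of signs. A Bochner identity then kills it. No automorphic forms appear.
- **Families (§5).** Dual interior cohomology is the image of a right exact functor in a left exact functor. The first fact lifts eigensystems and the second gives torsion-freeness. So neither boundary control nor cofreeness is needed. The existence of families needs no exceptional set of primes.
- **Galois representations (§6).** One application of the Nullstellensatz gives $\rho_\lambda$, its symplectic form and its ordinary flags together.

Several tools are borrowed. Special forms and weight truncation come from [GHM], and the comparison with $L^2$ theory follows the strategy of Harder and Saper. The Bochner identity is from [MM]. Lemmas 2 and 3 go back to Hida; the proof of Lemma 3 is arranged as in [He]. Lemma 4 is a form of Nakayama's lemma for half-exact functors [OB]. The use of traces in §6 is familiar from [Ta]. We prove all of these statements and assume no result of [TU].

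## 2. The general statement

**Groups.** Let $F$ be totally real of degree $d$. Put $n=3d$, $G=\mathrm{GSp}_4$ with similitude $\nu$, and $\mathfrak o=\mathcal O_F\otimes\mathbf Z_p$ with radical $\mathfrak r$. Let $E/\mathbf Q_p$ be a large finite extension, enlarged when necessary, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$.

For each $v\mid p$ choose a standard parabolic $Q_v$, possibly $G$. Write $Q=\prod Q_v=MQ^+$, with opposite $\bar Q=MQ^-$. Put
$$K_r=\{g\in G(\mathfrak o): g\bmod\mathfrak r^r\in Q\},\qquad K_0=G(\mathfrak o),$$
$$t_{v,1}=\operatorname{diag}(\varpi_v,\varpi_v,1,1),\qquad t_{v,2}=\operatorname{diag}(\varpi_v^2,\varpi_v,1,\varpi_v).$$
Call $(v,1)$ *relevant* if $Q_v$ lies in the Siegel parabolic, and $(v,2)$ relevant if $Q_v$ lies in the Klingen parabolic. Let $t$ be the product of the relevant $t_{v,i}$. Let $\Sigma$ be the monoid generated by them and the scalars $\varpi_v$.

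**Weights.** A *weight* $V$ is an irreducible algebraic representation of $(\operatorname{Res}_{F/\mathbf Q}G)_E$, possibly twisted by a finite-order character of $(M/M^{\rm der})(\mathfrak o)$. The twist is a character of $K_r$ for large $r$. We always take $r\ge1$ large enough for $K_r$ to act. The weight is *regular* if its highest weights satisfy $a_\sigma>b_\sigma>0$ for all embeddings $\sigma$ of $F$.

Let $\mu$ be the lowest weight of $V$, and let $s\in\Sigma$ act by $s_*=\mu(s)^{-1}s$. Write $V=V^0\oplus V^+$, where $V^0$ is the irreducible $M$-submodule of lowest weight $\mu$ and $V^+$ is its $Q$-stable complement. Then $s_*=1$ on $V^0$, and $t_*^j$ tends to the projection $\mathrm{pr}:V\to V^0$.

Fix a lattice $L\subset V$ stable under the $s_*$ and the untwisted action of $K_1$. It splits as $L=W\oplus L^+$ with $W=L\cap V^0$. Call $L$ *algebraic* if $V$ is untwisted and $L$ is a representation of the group scheme $\prod_\sigma G_{/\mathcal O}$. In that case $t_*\equiv\mathrm{pr}\bmod\varpi$.

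**Cohomology.** Let $D$ be the product of $d$ Siegel half-spaces and $\bar D$ its Borel–Serre bordification. Fix a tame level $K^p$, and let $Z$ be the group of scalars in $G(F)\cap K^pK_0$. We assume that the arithmetic groups of this level act freely on $D$ modulo $Z$, and that $Z$ acts trivially on $V$.

For $K\subset K_0$ open and a $K$-module $A$, let $C^\bullet(K,A)$ consist of the $A$-valued functions $\phi(z,g)$ of a singular simplex $z$ of $\bar D$ and of $g\in G(\mathbf A_{F,f})$ satisfying
$$\phi(\gamma z,\gamma gh)=h_p^{-1}\phi(z,g)\qquad(\gamma\in G(F)^+,\ h\in K^pK).$$
Let $C_c^\bullet$ be the subcomplex vanishing on boundary simplices. These complexes compute $H^\bullet(K,A)$ and $H_c^\bullet(K,A)$, which are finite when $A$ is finite. The image of $H_c$ in $H$ is $H_!$. We write $H_*$ for either $H$ or $H_c$.

A double coset $KsK'=\bigsqcup h_isK'$, with $h_i\in K$, acts on cochains by
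$$[KsK']\phi(z,g)=\sum_i h_is_*\,\phi(z,gh_is).$$
For $U_s=[K_rsK_r]$ with $r\ge1$, the Iwahori factorization lets us take $h_i\in Q^+(\mathfrak o)/sQ^+(\mathfrak o)s^{-1}$. Hence $U_sU_{s'}=U_{ss'}$. Put $U=U_t$, and $e=\lim U^{j!}$ on cohomology.

Let $S$ consist of the places dividing $p$ or the tame level. Let $\mathbb T$ be the abstract commutative $\mathcal O$-algebra generated by the $U_s$, the central translations, and $T_w,R_w,S_w$ for $w\notin S$.

**The Hecke algebra.** Let $\mathcal C$ be a pro-$p$ quotient of $(M/M^{\rm der})(\mathfrak o)/\bar Z$, and put $\Lambda=\mathcal O[[\mathcal C]]$. This is a reduced complete noetherian local ring, and $\Lambda[1/p]$ is regular. The maximal $\mathcal C$ has rank
$$1+\delta_F+\sum_{(v,i)\text{ relevant}}[F_v:\mathbf Q_p],$$
where $\delta_F$ is the Leopoldt defect. This is the number of variables in [TU]. It equals $3$ for $F=\mathbf Q$ and $Q$ the Borel subgroup.

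Let $\mathcal C_r$ be the quotient of $\mathcal C$ by the image of the elements congruent to $1$ modulo $\mathfrak r^r$, and put $K'_r=\ker(K_r\to\mathcal C_r)$. With $\Lambda$ acting by diamond operators, define
$$\mathbf h=\text{the image of }\Lambda\otimes\mathbb T\text{ in }\operatorname{End}\Big(\varinjlim_r eH^n_!(K'_r,L\otimes E/\mathcal O)\Big).$$

A point $x:\Lambda\to\overline{\mathbf Q}_p$ is *arithmetic* if it is a finite-order character times an algebraic character $\chi$ of $M$ such that $\mu\chi$ is a lowest weight. It then defines a weight $V_x$ with $V_x^0=V^0\otimes x$. The trivial character gives $V_1=V$.

**Theorem B.**

1. *The algebra $\mathbf h$ is finite over $\Lambda$. Every character of $\mathbf h$ above an arithmetic point $x$ occurs in $eH^n(K_r,V_x)$. There is a non-zero-divisor $\Delta\in\Lambda$ such that it occurs in $eH^n_!(K_r,V_x)$ whenever $x(\Delta)\ne0$.*
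2. *Let $V$ be regular and let $\theta$ be an eigensystem in $eH^n_!(K_r,V)$. There are a minimal prime $\mathfrak q_0$ of $\Lambda$, a normal domain $\mathbf J$ that is a finite extension of $\Lambda/\mathfrak q_0$, and a $\Lambda$-algebra map $\lambda:\mathbf h\to\mathbf J$ that specializes to $\theta$ at a point above $x=1$.*
3. *The algebra $\mathbf h$ is torsion-free over $\Lambda$ if*
$$eH^{n-1}(K_r,W/\varpi)=0=eH_c^{n+1}(K_r,W/\varpi).\tag{H}$$
*For a fixed level and a fixed algebraic lattice of regular weight over a number ring, (H) holds for all but finitely many $p$.*

## 3. Vanishing below the middle degree

Besides the Borel–Serre compactification [BS], we use two classical theorems.

- **Kostant [Ko].** Let $\mathfrak n$ be the nilradical of a parabolic, $V$ an irreducible representation of highest weight $\kappa$, and $\delta$ the half-sum of positive roots. Then $H^j(\mathfrak n,V)$ is the sum of the irreducible Levi modules of highest weights $w(\kappa+\delta)-\delta$, where $w$ has length $j$ and $w(\kappa+\delta)$ is Levi-dominant.
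- **Van Est [vE].** For a lattice $\Gamma_N$ in a real unipotent group and an algebraic representation $V$, invariant forms give $H^\bullet(\mathfrak n,V)=H^\bullet(\Gamma_N,V)$.

**Theorem 1.** *Let $g\in\{1,2\}$, let $\Gamma\subset\mathrm{Sp}_{2g}(F)$ be arithmetic, and let $V=\bigotimes_\sigma V_\sigma$ be an irreducible complex representation of regular highest weight. Then $H^q(\Gamma,V)=0$ for $q<n_g$, where $n_1=d$ and $n_2=3d$.*

*Proof.* By transfer we may assume $\Gamma$ neat. We prove the case $g=1$ first and use it for $g=2$. The steps are the same, so we write them for $g=2$ and note the changes.

**Step 1. A closed $L^2$ form of degree $q\ne n_g$ is exact.**

Take a Cartan decomposition $\mathfrak k\oplus\mathfrak s$ and an orthonormal basis $(x_j)$ of $\mathfrak s$. Give $V$ a Hermitian product for which $\mathfrak k$ is skew-adjoint and $\mathfrak s$ is self-adjoint. Forms are equivariant functions $\Gamma\backslash\mathrm{Sp}_{2g}(\mathbf R)^d\to\bigwedge\mathfrak s^*\otimes V$. Their differential is
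$$\mathrm d=\nabla+\Phi,\qquad\nabla=\sum\epsilon_jR(x_j),\qquad\Phi=\sum\epsilon_j\otimes x_j,$$
where $\epsilon_j$ is exterior multiplication and $R$ is right differentiation. The anticommutators satisfy $\{\nabla,\Phi^*\}=\sum R(x_j)\otimes x_j=-\{\nabla^*,\Phi\}$. So for compactly supported $\omega$,
$$\|\mathrm d\omega\|^2+\|\mathrm d^*\omega\|^2\ge\|\Phi\omega\|^2+\|\Phi^*\omega\|^2 .$$
The metric is complete, so there are exhausting cut-off functions with gradients tending to zero. Hence a closed and coclosed $L^2$ form $\omega$ satisfies $\Phi\omega=\Phi^*\omega=0$ pointwise.

Split $\Phi=\sum\Phi_\sigma^\pm$ according to $\mathfrak s_{\mathbf C}=\bigoplus\mathfrak s_\sigma^\pm$. Each $\mathfrak s_\sigma^\pm$ is abelian and different places commute. Therefore each piece of $\Phi$ anticommutes with the adjoints of the other pieces. It follows that every $\Phi_\sigma^\pm$ and its adjoint kill $\omega$.

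Consider a nonzero component of $\omega$ of bidegree $(i,j)$ at $\sigma$. Its values are harmonic for the Lie algebra complexes of both $\mathfrak s_\sigma^+$ and $\mathfrak s_\sigma^-$. Let $z$ be the central element of $\mathfrak k_{\sigma,\mathbf C}$ acting by $\pm2$ on $\mathfrak s^\pm_\sigma$, and let $(a,b)$ be the highest weight of $V_\sigma$. By Kostant's theorem for $\mathfrak s_\sigma^+$, the element $z$ acts on the $V_\sigma$-factor of these values by $c_i$, where
$$(c_0,c_1,c_2,c_3)=(a+b,\ a-b,\ b-a,\ -a-b).$$
By the same theorem for $\mathfrak s_\sigma^-$, it acts by $-c_j=c_{3-j}$. Since $a>b>0$, the $c_i$ are distinct, so $i+j=3$. For $g=1$ the list is $(a,-a)$ and $i+j=1$. Thus nonzero closed and coclosed $L^2$ forms have degree $n_g$.

In any other degree, the de Rham–Kodaira decomposition makes a closed $L^2$ form an $L^2$ limit of exact forms. It pairs to zero with all closed compactly supported forms, so it is exact by Poincaré duality.

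**Step 2. Special forms.**

For a rational parabolic $P$, including the whole group, write $D=N_P\times A_P\times D_P$ in horospherical coordinates. The Borel–Serre face is $e(P)=N_P\times D_P$. Its closure is $\bigsqcup_{P'\subset P}e(P')$, and there are projections $e(P)\to e(P')$. In the compact space $\Gamma\backslash\bar D$, an $N_P$-orbit in $e(P)$ has a basis of neighbourhoods
$$(\Gamma\cap N_P)\backslash N_P\ \times\ (c,\infty]^{\dim A_P}\times\text{ball},$$
where the simple roots are the coordinates on $A_P$. Call these *boxes*.

A $\Gamma\cap P$-invariant $V$-valued form on $e(P)$ is *special* if, near each point of each $e(P')$ with $P'\subset P$, it is the pull-back of an $N_{P'}$-invariant form on $e(P')$. Let $\Omega(P)$ be the complex of special forms. There are boundary-value maps $\Omega(P)\to\Omega(P')$.

Products of bump functions in the last two factors of a box, constant near $\infty$, are special. So there are special partitions of unity. By van Est's theorem and the Poincaré lemma, the inclusion of special forms into all forms is a quasi-isomorphism on germs along every orbit. It is therefore a quasi-isomorphism globally.

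Van Est's theorem applies equally to the complex of all $N_P$-invariant forms on $(\Gamma\cap P)\backslash e(P)$. So $\Omega(P)$ is quasi-isomorphic to that complex. It consists of the forms on $D_P$ with values in $\bigwedge\mathfrak n_P^*\otimes V$ that are invariant under the image $\Gamma_M$ of $\Gamma\cap P$ in the Levi quotient.

The group $A_P$ acts on both complexes, by translation on $e(P)$ and through $V$. This is its algebraic action on the values $\bigwedge\mathfrak n_P^*\otimes V$. It commutes with $\mathrm d$, with boundary values and with multiplication by special functions. For each weight $\xi$ of $A_P$ we obtain a spectral sequence
$$H^i\big(\Gamma_M,H^j(\mathfrak n_P,V)_\xi\big)\Rightarrow H^{i+j}(\Omega(P)_\xi).\tag{1}$$

Put $\eta_1(y)=\operatorname{diag}(y,y,y^{-1},y^{-1})$ and $\eta_2(y)=\operatorname{diag}(y,1,y^{-1},1)$. Up to conjugacy, $A_P$ is generated by $\eta_1$ for a Siegel parabolic, by $\eta_2$ for a Klingen parabolic, and by both for a Borel subgroup. Let $\Omega(P)^-$ be the sum of the $\Omega(P)_\xi$ such that $\langle\xi+\delta,\eta_i\rangle\le0$ for every $\eta_i$ in $A_P$.

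Let $\Omega$ be the complex of special forms on $D$. Summing over $\Gamma$-conjugacy classes, we get a sequence
$$0\to\Omega^+\to\Omega\to\bigoplus_{P\text{ maximal}}\Omega(P)^-\to\bigoplus_{B\text{ Borel}}\Omega(B)^-\to0.\tag{2}$$
The maps take boundary values and project to the negative part, with opposite signs for the two faces meeting at a corner. The complex $\Omega^+$ is defined as the kernel. For $g=1$, omit the last term.

The sequence is exact. By partitions of unity, it suffices to check this on germs along an orbit. Away from corners it is clear. At a corner, germs on $D$, on both faces and on $e(B)$ all form the same space $\mathcal G$. It is bigraded by the two signs, and (2) becomes the exact sequence
$$0\to\mathcal G^{++}\to\mathcal G\to\mathcal G^{-\bullet}\oplus\mathcal G^{\bullet-}\to\mathcal G^{--}\to0 .$$

Forms in $\Omega^+$ are $L^2$. Indeed, on a box, a pulled-back form of weight $\xi$ has pointwise norm $O(a^{-\xi})$ for $a\in A_P$. The volume element contains the factor $a^{-2\delta}$. The resulting integral of $a^{-2(\xi+\delta)}$ converges when every $\langle\xi+\delta,\eta_i\rangle$ is positive.

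**Step 3. For proper $P$ and $q<n_g$, we have $H^q(\Omega(P)^-)=0$.**

Take a Kostant constituent $w=(w_\sigma)$ contributing to (1) with $\xi$ in the negative part. Write $(u_\sigma,v_\sigma)=w_\sigma(a_\sigma+2,b_\sigma+1)$. The length of $w_\sigma$ is the number of negative terms among
$$u_\sigma,\quad v_\sigma,\quad u_\sigma+v_\sigma,\quad u_\sigma-v_\sigma .$$
By regularity, all four have absolute value at least $2$. Moreover $\langle\xi+\delta,\eta_1\rangle=\sum(u_\sigma+v_\sigma)$ and $\langle\xi+\delta,\eta_2\rangle=\sum u_\sigma$.

Let $\eta_i$ lie in $A_P$. For $\varepsilon$ in a finite-index subgroup of $\mathcal O_F^\times$, the element $\eta_i(\varepsilon)$ is central in $\Gamma_M$. It must act trivially on a constituent with nonzero cohomology. By Dirichlet's unit theorem, the terms of the corresponding sum are independent of $\sigma$. So each term is negative. There are three cases.

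- *Siegel.* Here $u_\sigma>v_\sigma$ and $u_\sigma+v_\sigma<0$, so $v_\sigma<0$. Thus $j\ge2d$.
- *Klingen.* Here $v_\sigma>0$ and $u_\sigma<0$, so $u_\sigma-v_\sigma<0$. Thus $j\ge2d$.
- *Borel.* Here $u_\sigma<0$ and $u_\sigma+v_\sigma<0$. One of $v_\sigma$ and $u_\sigma-v_\sigma$ is also negative, since their sum is $u_\sigma$. Thus $j\ge3d$.

For $g=1$, the same argument makes every $w_\sigma$ nontrivial, so $j=d$, which suffices.

In the Siegel and Klingen cases, the constituent has $\mathrm{SL}_2$-weights $u_\sigma-v_\sigma-1\ge1$ and $v_\sigma-1\ge1$ respectively. Apply the case $g=1$ to the normal subgroup $\Gamma_M\cap\mathrm{SL}_2(F)$. The Hochschild–Serre sequence gives $i\ge d$, so $i+j\ge3d$.

**Conclusion.** By Step 3 and (2), the map $H^q(\Omega^+)\to H^q(\Gamma,V)$ is onto for $q<n_g$. By Step 1 it is zero. ∎

Passing to a finite cover and using Poincaré duality, we obtain for every regular weight
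$$H^{n-1}(K,V)=0=H_c^{n+1}(K,V).\tag{3}$$

## 4. Two lemmas on ordinary parts

**Lemma 2.**

1. *For $r\ge1$ and a finite module $A$ with compatible actions of $K_r$ and $\Sigma$, we have $eH_*(K_r,A)=eH_*(K_{r+1},A)$.*
2. *For $r$ large in terms of $m$, the projection induces $eH_*(K_r,L/\varpi^m)\cong eH_*(K_r,W/\varpi^m)$, and likewise for $K_r'$. Here $K_r$ acts on $W/\varpi^m$ through $M(\mathfrak o/\mathfrak r^r)$, and $\Sigma$ acts trivially. If $L$ is algebraic and $m=1$, then $r=1$ suffices.*

*Proof.* (1) The Iwahori factorization gives $K_rtK_{r+1}=K_{r+1}tK_{r+1}$. So $U$ maps $C_*(K_{r+1},A)$ into $C_*(K_r,A)$ and kills the quotient complex.

(2) Take $r$ such that the principal congruence subgroup of level $\mathfrak r^r$ acts trivially on $L/\varpi^m$. Then $\mathrm{pr}$ is $K_r$-equivariant. Its kernel $L^+/\varpi^m$ is killed by some $t_*^j$, so $U^j=U_{t^j}$ kills the cochains with values in it. ∎

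At level $K_0$, put $T_s=[K_0sK_0]$ and $e_0=\lim T_t^{j!}$.

**Lemma 3.** *Let $V$ be regular and $L$ algebraic. Then $T_t\equiv\prod_{\rm relevant}T_{t_{v,i}}\bmod\varpi$. For $A=L$ or $L/\varpi^m$, both maps*
$$\alpha=e\circ\mathrm{res}:\ e_0H_*(K_0,A)\to eH_*(K_1,A),$$
$$\beta=e_0\circ[K_0tK_1]:\ eH_*(K_1,A)\to e_0H_*(K_0,A)$$
*are isomorphisms.*

*Proof.* The product of the double cosets $K_0t_{v,i}K_0$ is $K_0tK_0$ plus integer multiples of cosets $K_0sK_0$, where $s$ is dominant and $t/s$ is a nontrivial product of positive coroots evaluated at uniformizers. After normalization, these terms carry the factor $\mu(s)/\mu(t)$. Regularity makes this factor divisible by $\varpi$, which proves the congruence.

By the five lemma and passage to the limit, it suffices to treat $A=L/\varpi$. Then $t_*=\iota\circ\mathrm{pr}$, where $\iota$ is the inclusion of $W/\varpi$. The group $I=K_0\cap tK_0t^{-1}$ equals $K_0\cap tK_1t^{-1}$. It contains $\bar Q(\mathfrak o)$ and reduces into $\bar Q$ modulo $\mathfrak r$.

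Define maps between $C_*(K_0,L/\varpi)$ and $C_*(K_1,W/\varpi)$ by
$$\alpha'=\mathrm{pr}\circ\mathrm{res},\qquad\beta'\phi(z,g)=\sum_{h\in K_0/I}h\,\iota\,\phi(z,ght).$$
Then $[K_0tK_1]=\beta'\circ\mathrm{pr}$ and $\beta'\alpha'=T_t$.

We claim that $\alpha'\beta'=U$. The weights of $W$ lie on the face of the weight polytope whose vertices are the $M$-Weyl conjugates of $\mu$. Since $\mu$ is regular, a Weyl element $w$ not in $M$ moves this face to a face with no vertex in common, hence to a disjoint face. So $\mathrm{pr}\,w\,\iota=0$.

By the Bruhat decomposition, $\mathrm{pr}\,h\,\iota=0$ unless $h\bmod\mathfrak r$ lies in the open cell $Q^+\bar Q$. The cosets in that cell are represented by $Q^+(\mathfrak o)/tQ^+(\mathfrak o)t^{-1}$, and for these representatives $\mathrm{pr}\,h\,\iota=1$. This proves the claim.

Thus $\alpha'$ and $\beta'$ intertwine $T_t$ and $U$, and are bijective on ordinary cohomology. Lemma 2(2) identifies them with $\alpha$ and $\beta$. ∎

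## 5. Proof of Theorem B

For a finitely generated $\Lambda$-module $Y$, put
$$W(Y)=\operatorname{Hom}_{\mathcal O,\rm cont}(Y,W\otimes E/\mathcal O).$$
An element $m\in M(\mathfrak o)$ acts by $(m\varphi)(y)=m\,\varphi([m]y)$, where $[m]$ is its image in $\mathcal C$. The monoid $\Sigma$ acts trivially.

For an open submodule $Y'\subset Y$, the finite module $W(Y/Y')$ is a $K_r$-module for large $r$. Let $C_*(Y)$ be the union of the complexes $C_*(K_r,W(Y/Y'))$ over $Y'$ and $r$. This is an exact contravariant functor of $Y$. Its cohomology is a direct limit of finite groups, so $e$ acts on it.

Using Pontryagin duals, define
$$\mathcal H_q(Y)=\big(eH^q(C(Y))\big)^\vee,\qquad\mathcal H^c_q(Y)=\big(eH^q(C_c(Y))\big)^\vee,$$
$$\mathcal I(Y)=\operatorname{im}\big(\mathcal H_n(Y)\to\mathcal H_n^c(Y)\big).$$
These are covariant $\Lambda$-linear functors to profinite modules with an action of $\mathbb T$. The first two vanish outside $0\le q\le2n$, and have long exact sequences whose connecting maps lower $q$. Lemma 2 identifies three of their values.

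- **$Y=k$.** The module $\mathcal H_q(k)$ is dual to the finite group $eH^q(K_r,W/\varpi)$, and likewise with compact supports.
- **$Y=\Lambda/\mathfrak p_x$**, where $\mathfrak p_x$ is the kernel of an arithmetic point $x:\Lambda\to\mathcal O$. The lattice $W\otimes x$ is commensurable with the projection of a lattice of $V_x$. So $\mathcal H_q(Y)[1/p]$ is dual to $eH^q(K_r,V_x)$, and likewise with compact supports. Hence $\mathcal I(Y)[1/p]$ is dual to $eH^n_!(K_r,V_x)$. On these modules, inverting $p$ is the same as localizing at $\mathfrak p_x$.
- **$Y=\Lambda$.** Here $W(\Lambda)$ consists of the locally constant functions $\mathcal C\to W\otimes E/\mathcal O$. By Shapiro's lemma and Lemma 2(2), $\mathcal I(\Lambda)$ is dual to the module defining $\mathbf h$. So $\mathbf h$ acts faithfully on $\mathcal I(\Lambda)$.

**Lemma 4.** *Let $\mathcal H$ be one of the functors $\mathcal H_q,\mathcal H^c_q$.*

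1. *Every $\mathcal H(Y)$ is finitely generated over $\Lambda$.*
2. *Let $\mathfrak P$ be a prime of $\Lambda$ or of $\Lambda\otimes\mathbb T$, lying over $\mathfrak p\subset\Lambda$. If $\mathcal H(\Lambda/\mathfrak p)_{\mathfrak P}=0$, then $\mathcal H(Y)_{\mathfrak P}=0$ for all $Y$.*

*Proof.* By prime filtrations and noetherian induction, we may take $Y=\Lambda/\mathfrak q$ with $\mathfrak q$ prime, and assume the result for modules of smaller support. For $z\notin\mathfrak q$, the long exact sequence gives
$$\mathcal H(Y)/z\mathcal H(Y)\hookrightarrow\mathcal H(Y/zY).$$

For (1), the case $Y=k$ is known. Otherwise take $z\notin\mathfrak q$ in the maximal ideal and apply the topological Nakayama lemma.

For (2), the case $\mathfrak q=\mathfrak p$ is the hypothesis. The case $\mathfrak q\not\subset\mathfrak p$ is clear, since $\mathfrak q$ kills $\mathcal H(Y)$. Otherwise take $z\in\mathfrak p\setminus\mathfrak q$ and apply Nakayama's lemma. ∎

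The next statement replaces the boundary computation of [TU].

**Proposition 5.** *Let $\mathfrak p$ be a prime of $\Lambda$ with $\mathcal H_{n-1}(\Lambda/\mathfrak p)_{\mathfrak p}=0=\mathcal H^c_{n+1}(\Lambda/\mathfrak p)_{\mathfrak p}$. Then $\mathcal I(\Lambda)_{\mathfrak p}\to\mathcal I(\Lambda/\mathfrak p)_{\mathfrak p}$ is onto, and $\mathbf h_{\mathfrak p}$ is torsion-free over $\Lambda$.*

*Proof.* By Lemma 4, the functors $\mathcal H_{n-1}$ and $\mathcal H^c_{n+1}$ vanish after localization at $\mathfrak p$. So for every non-zero-divisor $z\in\Lambda$ we have exact sequences
$$\mathcal H_n(\Lambda)_{\mathfrak p}\to\mathcal H_n(\Lambda/\mathfrak p)_{\mathfrak p}\to\mathcal H_{n-1}(\mathfrak p)_{\mathfrak p}=0,$$
$$0=\mathcal H^c_{n+1}(\Lambda/z)_{\mathfrak p}\to\mathcal H_n^c(\Lambda)_{\mathfrak p}\xrightarrow{\ z\ }\mathcal H^c_n(\Lambda)_{\mathfrak p}.$$
The first gives surjectivity, because $\mathcal I$ is a quotient of $\mathcal H_n$. The second shows that the submodule $\mathcal I(\Lambda)_{\mathfrak p}$ of $\mathcal H^c_n(\Lambda)_{\mathfrak p}$ is torsion-free. The algebra $\mathbf h_{\mathfrak p}$ acts faithfully on it, so it is torsion-free too. ∎

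**Proof of B(1).** The module $\mathcal I(\Lambda)$ is finitely generated, so $\mathbf h$ is finite. The kernel $\mathfrak P$ of a character of $\mathbf h$ above $x$ lies in the support of $\mathcal I(\Lambda)$, hence in that of $\mathcal H_n(\Lambda)$. By Lemma 4(2), $\mathcal H_n(\Lambda/\mathfrak p_x)_{\mathfrak P}\ne0$. So the character occurs in $eH^n(K_r,V_x)$.

Choose a non-zero-divisor $\Delta$ such that all $\mathcal H^c_q(\Lambda)$ and $\mathcal H_n^c(\Lambda)/\mathcal I(\Lambda)$ become projective over $\Lambda[1/\Delta]$. Suppose $x(\Delta)\ne0$ and put $\mathfrak p=\mathfrak p_x$.

The localized functors kill modules with $Y_{\mathfrak p}=0$. We may therefore divide successively by a regular system of parameters of $\Lambda_{\mathfrak p}$. The long exact sequences give
$$\mathcal H^c_n(\Lambda)_{\mathfrak p}/\mathfrak p=\mathcal H^c_n(\Lambda/\mathfrak p)_{\mathfrak p}.$$
Since $\mathcal I(\Lambda)_{\mathfrak p}$ is a direct summand of $\mathcal H^c_n(\Lambda)_{\mathfrak p}$, the map $\mathcal I(\Lambda)_{\mathfrak p}/\mathfrak p\to\mathcal I(\Lambda/\mathfrak p)_{\mathfrak p}$ is injective. So the character occurs in $eH^n_!(K_r,V_x)$.

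**Proof of B(2).** By (3), Proposition 5 applies to $\mathfrak p=\mathfrak p_1$. Its surjectivity statement shows that $\theta$ is a character of $\mathbf h$. Choose a minimal prime $\mathfrak q\subset\ker\theta$ of $\mathbf h$.

The elements of $\mathfrak q$ are zero-divisors in the torsion-free algebra $\mathbf h_{\mathfrak p}$. So $\mathfrak q_0=\mathfrak q\cap\Lambda$ consists of zero-divisors of the reduced ring $\Lambda$, and is a minimal prime. Let $\mathbf J$ be the normalization of $\mathbf h/\mathfrak q$. It is finite, because $\mathbf h/\mathfrak q$ is a complete noetherian local domain. By lying-over, $\theta$ extends to $\mathbf J$.

**Proof of B(3).** Under (H), apply Proposition 5 to the maximal ideal.

For a fixed global lattice $L$, the integral cohomology groups of $L$ and $L^\vee$ are finitely generated. By (3) they are finite in degree $n-1$. So for almost all $p$, both $H^{n-1}(K_0,L/\varpi)$ and $H^{n-1}(K_0,L^\vee/\varpi)$ vanish. The latter is dual to $H_c^{n+1}(K_0,L/\varpi)$. Lemmas 2 and 3 now give (H). ∎

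## 6. Galois representations

As in [TU], the input is the existence of Galois representations for individual forms.

**(Gal)** *Every eigensystem $\theta$ in interior cohomology of regular weight and tame level $K^p$ has a continuous semisimple representation $\operatorname{Gal}(\bar F/F)\to\mathrm{GSp}_4(\overline{\mathbf Q}_p)$. It is unramified outside $S$, with Frobenius polynomials $\theta(\mathsf Q_w)$.*

For $F=\mathbf Q$, such eigensystems are cuspidal with discrete series at infinity [MT, Proposition 1 and its proof]. Under multiplicity one, (Gal) is then the theorem of Laumon and Weissauer [La, We].

For near ordinarity only, we also use the geometric hypothesis of [TU, Conjecture 3], with its normalizations. Write the diagonal torus as $\operatorname{diag}(\nu/x_1,\nu/x_2,x_1,x_2)$, and write $\mu_\sigma=x_1^{a_\sigma}x_2^{b_\sigma}\nu^{m_\sigma}$.

**(Cris)** *For an eigensystem as in (Gal) of level prime to $p$, the representation is crystalline at each $v\mid p$. Its linearized Frobenius has characteristic polynomial $\theta(\mathsf Q_v)$. Its labelled Hodge–Tate weights are*
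$$(h_{\sigma,1},\dots,h_{\sigma,4})=m_\sigma+(0,\ b_\sigma+1,\ a_\sigma+2,\ a_\sigma+b_\sigma+3).$$

**Theorem C.** *Assume (Gal), and let $\lambda$ be as in Theorem B(2). There are a finite extension $\mathcal F$ of $\operatorname{Frac}\mathbf J$ and a continuous $\rho_\lambda:\operatorname{Gal}(\bar F/F)\to\mathrm{GSp}_4(\mathcal F)$, unramified outside $S$, with Frobenius polynomials $\lambda(\mathsf Q_w)$.*

*Assume also (Cris), and that the points of untwisted regular weight are Zariski dense in $\operatorname{Spec}\mathbf J$. Then $\rho_\lambda$ can be chosen to map the decomposition group at each $v\mid p$ into a conjugate of the dual parabolic $Q_v^\vee$.*

Duality exchanges the Siegel and Klingen parabolics. Density is also assumed in [TU, Theorem 7.1]. It is automatic when $F=\mathbf Q$, $V$ is untwisted, and $\mathcal C$ is maximal or as in §7.

*Proof.* Let $\mathfrak G$ be the Galois group of the maximal extension of $F$ unramified outside $S$. Finite-order characters are Zariski dense in $\operatorname{Spec}\Lambda$ and have regular weight. So the set $\mathcal Y$ of points $y:\mathbf J\to\overline{\mathbf Q}_p$ of regular arithmetic weight with $y(\Delta)\ne0$ is dense. By B(1) and (Gal), each $y\in\mathcal Y$ has a representation $\rho_y$.

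*Traces.* The compact ring $\mathbf J$ embeds as a closed subring of $\prod_y\overline{\mathbf Q}_p$. The continuous function $\tau=(\operatorname{tr}\rho_y)_y$ takes values in $\mathbf J$ on Frobenius elements, hence on all of $\mathfrak G$ by Chebotarev's theorem.

The symmetric matrix $(\tau(gh))_{g,h\in\mathfrak G}$ has rank $m\le16$, since its larger minors vanish at every $y$. Choose $g_1,\dots,g_m$ with $\Delta'=\det(\tau(g_ig_j))\ne0$. Define continuous functions $c_j:\mathfrak G\to\Delta'^{-1}\mathbf J$ by
$$\tau(gg_i)=\sum_jc_j(g)\,\tau(g_jg_i).$$

Suppose $y(\Delta')\ne0$. The span of $\rho_y(\mathfrak G)$ is a semisimple algebra, so its trace form is nondegenerate. Its dimension is therefore $m$, with basis $\rho_y(g_j)$. Hence
$$\rho_y(g)=\sum_jy(c_j(g))\,\rho_y(g_j).\tag{4}$$

*The representation.* Introduce $4\times4$ matrices $Z_1,\dots,Z_m$ of indeterminates, and put $\rho(g)=\sum c_j(g)Z_j$. Let $\mathcal B$ be the quotient of $\mathbf J[1/\Delta'][Z_1,\dots,Z_m]$ by the equations saying that $\rho$ is a homomorphism to $\mathrm{GSp}_4$ with trace $\tau$. This is a finitely generated $\mathbf J$-algebra.

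By (4), every $y\in\mathcal Y$ with $y(\Delta')\ne0$ extends to $\mathcal B$. Thus $\mathbf J\to\mathcal B$ is injective. By the Nullstellensatz, $\mathcal B\otimes\operatorname{Frac}\mathbf J$ has a point in a finite extension $\mathcal F$. This point gives $\rho_\lambda$.

Traces of powers determine characteristic polynomials, so the Frobenius polynomials are $\lambda(\mathsf Q_w)$. The entries of $\rho_\lambda$ are continuous functions with values in a finite $\mathbf J$-submodule of $\mathcal F$. So $\rho_\lambda$ preserves a lattice and acts continuously on it.

*Near ordinarity.* Shrink $\mathcal Y$ to its untwisted points. Lemma 3 is compatible with $H_c\to H$. So each $\rho_y$ comes from an interior eigensystem of level prime to $p$ on which the relevant $T_{t_{v,i}}$ are units.

For relevant $(v,i)$, it follows that the coefficient of $X^{4-i}$ in $\mathsf Q_v$ has valuation
$$\sum_{\sigma\mid v}(h_{\sigma,1}+\dots+h_{\sigma,i}),$$
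where $\varpi_v$ has valuation $1$. For $i=2$, the $S_v$-term has strictly larger valuation than the $R_v$-term.

In the crystalline module, take a Frobenius-stable submodule of rank $i$ with the $i$ smallest slopes. By the displayed formula, its Newton number is at most the least possible Hodge number in rank $i$. Weak admissibility forces equality. So it comes from a subrepresentation of dimension $i$ with the $i$ smallest Hodge–Tate weights.

For $i=2$ this subrepresentation is isotropic, since $h_{\sigma,1}+h_{\sigma,2}$ differs from the weight $h_{\sigma,1}+h_{\sigma,4}$ of the multiplier. If both indices are relevant, choose the two submodules nested. Thus $\rho_y$ maps the decomposition group into a conjugate of $Q_v^\vee$.

Now adjoin to $\mathcal B$ the coordinates of elements $\gamma_v\in\mathrm{GSp}_4$. Impose the equations $\gamma_v^{-1}\rho(g)\gamma_v\in Q_v^\vee$ for $g$ in the decomposition group at $v$. The same points $y$ still extend, so the same argument applies. ∎

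## 7. Proof of Theorem A

Take $F=\mathbf Q$, $Q$ the Borel subgroup, $L=L(a,b)_{\mathcal O}$ and $\mu=x_1^ax_2^b$. Take $\mathcal C=(1+p\mathbf Z_p)^2$, through the pro-$p$ parts of $x_1$ and $x_2$. Identify $\Lambda$ with $\Lambda'$ so that $\mathcal P_{a',b'}$ is the point $x_1^{a'-a}x_2^{b'-b}$ whenever $(a',b')\equiv(a,b)\bmod p-1$.

Since $\nu(K_r')=\mathbf Z_p^\times$, all the manifolds are connected. The levels $K_0$ and $K_1$ give $\Gamma$ and $\Gamma_0(p)$, and $\mathbf h=\mathbf h^o$. Also $T_{t_{p,1}}=T_p$ and $T_{t_{p,2}}=p^{-b}R_p$.

**Part (2)** is Lemma 3.

**Part (1).** By Theorem 1, $H^2(\Gamma,L(a,b))$ is finite. The torsion hypothesis then gives $H^2(\Gamma,L/\varpi)=0$. By Poincaré duality, $H^4_c(K_0,L'/\varpi)=0$ for $L'=L^\vee\otimes\nu^{a+b}$.

Both $L$ and $L'$ are algebraic lattices in $V$. For both, $W/\varpi$ is the line with character $\mu$. Lemmas 2 and 3, applied to $L$ and to $L'$, give the two halves of (H). Now apply Theorem B(1) and B(3).

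**Part (3).** By hypothesis and Lemma 3, $e_0c_f=c_f$. So $\alpha(c_f)$ is a non-torsion interior class. We check that it is an eigenvector for the $U_s$.

Let $\Pi$ be the $G(\mathbf Q_p)$-representation generated by $c_f$ in $\varinjlim_KH^3(K,V)$. Since $c_f$ is a spherical eigenvector, $\Pi^{K_0}=Ec_f$. The injective map $\beta$ is built from Hecke operators, so it sends $e\Pi^{K_1}$ into this line. Hence $e\Pi^{K_1}=E\alpha(c_f)$, and this line is stable under every $U_s$.

Apply B(2) to the eigensystem of $\alpha(c_f)$ to obtain $\mathbf J$ and $\lambda$. By B(1), every specialization above $\mathcal P_{a',b'}$ occurs in the rational cohomology of weight $(a',b')$. Multiplying an eigenvector by a large power of $p$ gives an integral eigenclass.

A non-maximal prime of $\Lambda'$ has height at most $2$. The normal domain $\mathbf J$ is Cohen–Macaulay above such a prime, hence flat over the regular ring $\Lambda'$ there.

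**Part (4)** is Theorem C. ∎
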